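\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathscr B}
\newcommand{\Sym}{\mathfrak S}

\begin{document}

\title[A short proof of mixed Schur--Weyl duality]{A short proof of mixed Schur--Weyl duality for cyclotomic walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rui and Song proved that a cyclotomic walled Brauer algebra of arbitrary level surjects onto the endomorphism algebra of a certain parabolic Verma module for $\mathfrak{gl}_n$ tensored with mixed tensor space, and that the map is bijective when the Levi blocks are large. We give an elementary proof. Surjectivity comes from an induction in which one operator is annihilated by two coprime polynomials. We use neither finite $W$-algebras nor Vust's theorem, and the unmixed case, due to Brundan and Kleshchev, is reproved on the way.
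\end{abstract}

\maketitle

\section{Introduction}

By Schur--Weyl duality, the symmetric group supplies all endomorphisms of a tensor power of the natural module $V$ of $\g=\mathfrak{gl}_n(\C)$. When some factors are replaced by the dual $W$ of $V$, the walled Brauer algebra does the same \cite{Koi,BCHLLJ}. Brundan and Kleshchev \cite{BK} raised the first duality to higher levels by inserting a parabolic Verma module as an extra tensor factor. Rui and Song \cite{RS} did this for the second, using the cyclotomic walled Brauer algebras of Rui and Su \cite{RSu,RSu1}. The purpose of this paper is to prove their duality directly.

Let $q_1\ge\dots\ge q_k$ be a partition of $n$, and let $\p\subseteq\g$ be the parabolic subalgebra with these block sizes. Let $M_c$ be the parabolic Verma module induced from a character of $\p$ satisfying Assumption~\ref{ass}, and put $M_c^{r,t}=M_c\otimes V^{\otimes r}\otimes W^{\otimes t}$ for $r,t\ge1$. A cyclotomic walled Brauer algebra $\B_{k,r,t}$ acts on this module through the Casimir tensor $\Omega$. The main theorem of Rui and Song \cite[Theorem~6.11]{RS} says that the resulting homomorphism
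\begin{equation}\label{main}
\varphi:\B_{k,r,t}\longrightarrow\End_{\mathcal O}(M_c^{r,t})^{\rm op}
\end{equation}
is always surjective, and is an isomorphism if $r+t\le q_k$. This is Theorem~\ref{thm} below, where the $q_i$ may come in any order. We do not revisit its application to decomposition numbers in \cite[\S7]{RS}.

The difficulty is surjectivity without a bound on $r+t$. The proof in \cite{RS} follows the one given for $t=0$ in \cite{BK}. It uses Skryabin's equivalence, a Whittaker functor and the self-dual projective modules of parabolic category $\mathcal O$ to transfer the question to a finite $W$-algebra. Passing to associated graded algebras then leads to Vust's theorem, a consequence of the normality of nilpotent orbit closures \cite{KP}. The map \eqref{main} also occurs in the work of Brundan, Comes, Nash and Reynolds, who sketch a proof of its surjectivity \cite[Remark~4.14]{BCNR}. We know of no earlier proof in this generality that is independent of \cite{BK}.

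Our argument is as follows. Regard an endomorphism of $M_c\otimes V^{\otimes\ell}$ as a map $M_c\to M_c^{\ell,\ell}$, and let $\Omega$ act between the last copy of $V$ and all the other factors. By adjunction, this operator has, up to a shift, only the eigenvalues which occur on $M_c\otimes W$. Modulo maps already accounted for by induction, it equals a Jucys--Murphy operator on $M_c\otimes V^{\otimes\ell}$. The two sets of eigenvalues are disjoint, so no other maps exist. A partial transposition gives the mixed case. Apart from the PBW theorem and the usual action of walled Brauer diagrams on tensors, we quote only the standard spanning set of $\B_{k,r,t}$, and only for injectivity.

We have not found this induction in the literature, but it has two relatives. For $k=1$, the identity behind it is the orthogonality recursion of Weingarten calculus \cite{CM}. Also, the disjointness of eigenvalues says informally that $M_c$ is a highest weight object for a categorical action, and in that setting endomorphisms are known to be governed by Hecke algebras \cite{CR}. The remaining ingredients are familiar. The partial transposition is the flip of Brundan and Stroppel \cite[\S7]{BS}, applied in \cite[\S4]{RS} to associated graded algebras. Lemmas~\ref{sharp}, \ref{eig} and~\ref{indep} are versions of known computations, credited where they occur. We prove all three.

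Section~2 recalls the algebras. Section~3 computes the eigenvalues and constructs $\varphi$. Section~4 contains the induction and the proof of the theorem.

\section{Cyclotomic walled Brauer algebras}

In this section $n,r,t$ are positive integers, and all algebras are over $\C$. The walled Brauer algebra $\B_{r,t}(n)$ has a basis consisting of the $(r+t)!$ walled Brauer diagrams, with both rows labeled by $1,\dots,r,\bar1,\dots,\bar t$. A closed loop is evaluated as $n$. The algebra is generated by the simple transpositions $s_i,\bar s_j$ of $\Sym_r\times\Sym_t$ and the diagram $e_1$ which joins $1$ to $\bar1$ in each row.

\begin{Defn}[\cite{RSu}; see also \cite{Sat,BCNR}]\label{aff}
Let $\omega_a,\bar\omega_a$ $(a\ge0)$ be scalars with $\omega_0=\bar\omega_0=n$. The \emph{affine walled Brauer algebra} $\B^{\rm aff}_{r,t}$ is generated by $\B_{r,t}(n)$ and two elements $x_1,\bar x_1$, with the following relations.
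\begin{enumerate}
\item $x_1$ commutes with $s_i$ $(i\ge2)$, all $\bar s_j$, $s_1e_1s_1$, $s_1x_1s_1-s_1$ and $e_1+\bar x_1$.
\item $\bar x_1$ commutes with $\bar s_j$ $(j\ge2)$, all $s_i$, $\bar s_1e_1\bar s_1$ and $\bar s_1\bar x_1\bar s_1-\bar s_1$.
\item $e_1(x_1+\bar x_1)=(x_1+\bar x_1)e_1=0$.
\item $e_1x_1^ae_1=\omega_ae_1$ and $e_1\bar x_1^ae_1=\bar\omega_ae_1$ for all $a\ge0$.
\end{enumerate}
\end{Defn}

Put $\omega(u)=\sum_{a\ge0}\omega_au^{-a-1}$. For $P\in\C[u]$, let $P^\sharp$ be the polynomial part of $P(u)(1-\omega(u))$. The linear map $P\mapsto P^\sharp$ preserves degrees and leading coefficients, so it is bijective. The next lemma is an explicit form of \cite[Lemma~4.2]{RSu}; compare \cite[Remark~1.6]{BCNR}.

\begin{lemma}\label{sharp}
For every $P\in\C[u]$, we have $e_1P(x_1)=e_1P^\sharp(n-\bar x_1)$.
\end{lemma}

\begin{proof}
By (a) and (c), $e_1x_1^a(e_1+\bar x_1)=e_1(e_1+\bar x_1)x_1^a=e_1(n-x_1)x_1^a$. Hence
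\[
e_1x_1^{a+1}=e_1x_1^a(n-\bar x_1)-\omega_ae_1 .
\]
Since $(u^{a+1})^\sharp=u\,(u^a)^\sharp-\omega_a$, the claim for $P=u^a$ follows by induction.
\end{proof}

Multiply this identity on the right by $e_1$. Unless $e_1=0$, we obtain triangular linear equations which determine the $\bar\omega_a$ from the $\omega_a$. As in \cite[Corollary~4.3]{RSu}, the $\bar\omega_a$ are always taken to be their solution.

Let $f,g$ be monic polynomials of degree $k$ such that $f^\sharp(u)=(-1)^kg(n-u)$, so that $e_1f(x_1)=(-1)^ke_1g(\bar x_1)$. The \emph{cyclotomic walled Brauer algebra} is
\[
\B_{k,r,t}=\B^{\rm aff}_{r,t}/\langle f(x_1),g(\bar x_1)\rangle .
\]
Reversing words preserves the relations, so this algebra has an anti-involution fixing $s_i,\bar s_j,e_1,x_1,\bar x_1$. We may therefore drop the superscript ``op'' in \eqref{main} and work with left actions.

Define $x_{i+1}=s_ix_is_i-s_i$ and $\bar x_{j+1}=\bar s_j\bar x_j\bar s_j-\bar s_j$. We shall need the easy half of the basis theorem of Rui and Su, which is a straightening by degree.

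\begin{Theorem}[{\cite[Theorem~2.12 and its proof]{RSu1}}]\label{span}
The algebra $\B_{k,r,t}$ is spanned by the elements $x_1^{\alpha_1}\cdots x_r^{\alpha_r}D\,\bar x_1^{\beta_1}\cdots\bar x_t^{\beta_t}$, where $D$ is a walled Brauer diagram and $0\le\alpha_i,\beta_j<k$. In particular, $\dim\B_{k,r,t}\le k^{r+t}(r+t)!$.
\end{Theorem}

\section{Tensor modules in parabolic category $\mathcal O$}

From now on, $e_{a,b}$ are the matrix units of $\g$, and $\varepsilon_1,\dots,\varepsilon_n$ are the usual weights. The modules $V$ and $W$ have dual bases with $e_{a,b}v_j=\delta_{b,j}v_a$ and $e_{a,b}v_j^*=-\delta_{a,j}v_b^*$.

Fix positive integers $q_1,\dots,q_k$ with sum $n$. Put $p_0=0$, $p_i=q_1+\dots+q_i$ and $\mathbf p_i=\{p_{i-1}+1,\dots,p_i\}$. Let $\p$ be the algebra of block upper triangular matrices with these blocks, and let $\mathfrak u$ be its nilradical. For $c\in\C^k$, the weight $\delta_c=\sum_ic_i\sum_{j\in\mathbf p_i}\varepsilon_j$ defines a character of $\p$. Let $M_c$ be the induced $\g$-module, with generator $m_c$. Its $\delta_c$-weight space is $\C m_c$, so $\End_\g(M_c)=\C$. Set
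\begin{equation}\label{fg}
\begin{aligned}
u_i&=p_{i-1}-c_i, &\qquad f(u)&=\textstyle\prod_{i=1}^k(u-u_i),\\
\bar u_i&=c_i+n-p_i, & g(u)&=\textstyle\prod_{i=1}^k(u-\bar u_i).
\end{aligned}
\end{equation}

\begin{Assumption}\label{ass}
No two of $\bar u_1,\dots,\bar u_k$ differ by a nonzero integer.
\end{Assumption}

This is \cite[Assumption~3.6]{RS}: there $c_i=d_i+p_i-q_1$, so $\bar u_i=d_i+n-q_1$.

The tensor $\Omega=\sum_{a,b}e_{a,b}\otimes e_{b,a}$ acts on any tensor product of two $\g$-modules as a $\g$-endomorphism, naturally in both. It interchanges the factors of $V\otimes V$ and of $W\otimes W$. On $V\otimes W$ it equals $-\iota\pi$, where $\pi:V\otimes W\to\C$ is the pairing and $\iota(1)=\sum_av_a\otimes v_a^*$. Label the factors of $M_c^{r,t}$ by $0,1,\dots,r,\bar1,\dots,\bar t$, and write $\Omega_{a,b}$ for $\Omega$ acting in positions $a$ and $b$. Since $\Omega$ commutes with $\g$,
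\begin{equation}\label{braid}
[\Omega_{a,b},\,\Omega_{a,h}+\Omega_{b,h}]=0\qquad\text{for distinct positions }a,b,h.
\end{equation}

The following computation is standard; compare \cite[Lemma~3.12]{RS}. It is valid for all $q$ and $c$.

\begin{lemma}\label{eig}
Let $N$ be a quotient of $M_c$. Then $f(-\Omega)=0$ on $N\otimes V$, and $g(-\Omega)=0$ on $N\otimes W$.
\end{lemma}

\begin{proof}
Let $m$ be the image of $m_c$ in $N$. For $j\in\mathbf p_i$ we have
\begin{align*}
\Omega(m\otimes v_j)&=\sum_be_{j,b}m\otimes v_b
=-u_i\,m\otimes v_j+\sum_{b\le p_{i-1}}e_{j,b}(m\otimes v_b),\\
\Omega(m\otimes v_j^*)&=-\sum_ae_{a,j}m\otimes v_a^*
=-\bar u_i\,m\otimes v_j^*-\sum_{a>p_i}e_{a,j}(m\otimes v_a^*).
\end{align*}
Let $N_i$ be the submodule generated by the $m\otimes v_b$ with $b\le p_i$. These submodules filter $N\otimes V$, because $m\otimes V$ generates it. By the first formula, $-\Omega$ preserves this filtration and acts on $N_i/N_{i-1}$ as $u_i$. For $N\otimes W$, apply the second formula to the submodules generated by the $m\otimes v_a^*$ with $a>p_i$.
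\end{proof}

The next lemma is the only place where Assumption~\ref{ass} is used.

\begin{lemma}\label{coprime}
For $\ell\ge1$, let $L_\ell=\Omega_{0,\ell}+\Omega_{1,\ell}+\dots+\Omega_{\ell-1,\ell}$, acting on $M_c\otimes V^{\otimes\ell}$. Then $n+L_\ell$ is annihilated by a polynomial coprime to $g$.
\end{lemma}

\begin{proof}
Let $N$ be a highest weight module of highest weight $\lambda$. The preceding proof, with all blocks of size $1$, filters $N\otimes V$ so that $\Omega$ acts on the $j$th section as $\lambda_j-j+1$. This section is generated by the image of $m\otimes v_j$, so it is either zero or a highest weight module of highest weight $\lambda+\varepsilon_j$.

By induction, $M_c\otimes V^{\otimes(\ell-1)}$ has a finite filtration by highest weight modules with highest weights $\lambda\in\delta_c+\sum_j\Z_{\ge0}\varepsilon_j$. The operator $L_\ell$ is $\Omega$ on $(M_c\otimes V^{\otimes(\ell-1)})\otimes V$. Therefore $n+L_\ell$ is annihilated by a polynomial whose roots have the form $n+\lambda_j-j+1$ for such $\lambda$. If $j\in\mathbf p_i$, then $\lambda_j\in c_i+\Z_{\ge0}$ and $j\le p_i$, so
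\[
n+\lambda_j-j+1\in\bar u_i+\Z_{>0}.
\]
By Assumption~\ref{ass}, this number is not a root of $g$.
\end{proof}

Write $y_i=\Omega_{0,i}$, and let $H_\ell\subseteq\End_\g(M_c\otimes V^{\otimes\ell})$ be the subalgebra generated by $y_1,\dots,y_\ell$ and the place permutations $w\in\Sym_\ell$. We have $wy_iw^{-1}=y_{w(i)}$, and \eqref{braid} gives $[y_i,y_j]=(y_j-y_i)\Omega_{i,j}$ for $i\ne j$. By induction on the degree in the $y_i$, the algebra $H_\ell$ is spanned by the monomials
\begin{equation}\label{mon}
y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}\,w\qquad(\alpha_i\ge0,\ w\in\Sym_\ell).
\end{equation}
We bound its dimension by taking leading terms, as in \cite[Theorem~3.17]{RS}, with the test vector of \cite[Theorem~2.4]{BK}.

\begin{lemma}\label{indep}
If $\ell\le\min_iq_i$, the $k^\ell\ell!$ monomials \eqref{mon} with all $\alpha_i<k$ are linearly independent.
\end{lemma}

\begin{proof}
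Give $M_c$ the PBW filtration. The associated graded space is $S(\g/\p)$. We identify it with the polynomial functions on $\mathfrak u$, with $e_{a,b}$ corresponding to $z\mapsto z_{b,a}$. Since $\sum_{a,b}z_{b,a}e_{b,a}=z$, the component of degree $|\alpha|=\sum_i\alpha_i$ of $y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}w(m_c\otimes v)$ is the function
\[
z\longmapsto(z^{\alpha_1}\otimes\dots\otimes z^{\alpha_\ell})\,wv\qquad(v\in V^{\otimes\ell}),
\]
and there is no component of higher degree. Choose
\[
z=\sum_{i=1}^{k-1}\sum_{a=1}^{\ell}e_{p_{i-1}+a,\,p_i+a},\qquad
v=v_{p_{k-1}+1}\otimes\dots\otimes v_{p_{k-1}+\ell}.
\]
The values so obtained, for all $w$ and all $\alpha$ with $\alpha_i<k$, are distinct basis tensors. Hence the terms of largest $|\alpha|$ in a nontrivial linear relation cannot cancel.
\end{proof}

\begin{Prop}\label{hom}
Let $f,g$ be as in \eqref{fg}, and define the parameters $\omega_a$ by
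\begin{equation}\label{omega}
1-\sum_{a\ge0}\frac{\omega_a}{u^{a+1}}=\prod_{i=1}^k\frac{u-n+\bar u_i}{u-u_i}.
\end{equation}
There is a homomorphism $\varphi:\B_{k,r,t}\to\End_\g(M_c^{r,t})$ given by
\[
s_i\mapsto\Omega_{i,i+1},\quad \bar s_j\mapsto\Omega_{\bar j,\overline{j+1}},\quad
e_1\mapsto-\Omega_{1,\bar1},\quad x_1\mapsto-\Omega_{0,1},\quad \bar x_1\mapsto-\Omega_{0,\bar1}.
\]
\end{Prop}

\begin{proof}
We denote the operators by the names of the generators. The first three assignments give the usual action of $\B_{r,t}(n)$ on $V^{\otimes r}\otimes W^{\otimes t}$ \cite{BCHLLJ}. In it, a matrix entry of a diagram is $1$ if the indices at the two ends of every edge agree, and is $0$ otherwise.

Each relation in Definition~\ref{aff}(a),(b) either concerns operators in disjoint positions or is an instance of \eqref{braid}. Relation (c) holds because $-(x_1+\bar x_1)$ is $\Omega$ on $M_c\otimes(V\otimes W)$, while $e_1=\iota\pi$ factors through the trivial module. The maps $\pi x_1^a\iota$ and $\pi\bar x_1^a\iota$ lie in $\End_\g(M_c)=\C$. Thus (d) holds for some scalars $\omega_a,\bar\omega_a$, and these are related as required since $e_1\ne0$. Lemma~\ref{eig} gives $f(x_1)=g(\bar x_1)=0$.

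It remains to identify these $\omega_a$. The equations $\pi x_1^af(x_1)\iota=0$ say that $f(u)(1-\omega(u))$ is a polynomial, so it equals $f^\sharp$. Let $P$ be the monic polynomial of degree $k$ with $P^\sharp(u)=(-1)^kg(n-u)$. By Lemma~\ref{sharp}, $e_1P(x_1)=(-1)^ke_1g(\bar x_1)=0$. As the pairing is nondegenerate, $P(x_1)=0$ on $M_c\otimes V$. Now Lemma~\ref{indep} with $\ell=1$ forces $P=f$. Hence $f(u)(1-\omega(u))=(-1)^kg(n-u)$, which is \eqref{omega}.
\end{proof}

\begin{rem}
The parameters are dictated by the module, so $\B_{k,r,t}$ is the algebra meant in \cite{RS}. However, the product printed in \cite[Lemma~3.13]{RS} generates the scalars $(-1)^a\bar\omega_a$, which in general differ from the $\omega_a$. The poles of $\omega(u)$ must be among the eigenvalues $u_i$ of $x_1$, as they are in \eqref{omega}.
\end{rem}

\section{Surjectivity of the map in \eqref{main}}

We keep the notation of Section~3 and Assumption~\ref{ass}. First we move the polynomial $g$ from $M_c\otimes W$ to the target of a map out of $M_c$.

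\begin{lemma}\label{bend}
Let $N$ be any $\g$-module, and let $\phi:M_c\to N\otimes V$ be a homomorphism. Then $g(n+\Omega)\circ\phi=0$.
\end{lemma}

\begin{proof}
Write $\phi(m)=\sum_a\phi_a(m)\otimes v_a$, and define $\hat\phi:M_c\otimes W\to N$ by $\hat\phi(m\otimes v_a^*)=\phi_a(m)$. Comparing the coefficients of $v_a$ in $\phi(e_{a,b}m)=e_{a,b}\phi(m)$ and summing over $a$ gives
\[
\sum_a\phi_a(e_{a,b}m)=n\phi_b(m)+\sum_ae_{a,b}\phi_a(m).
\]
The left side is $\hat\phi(-\Omega(m\otimes v_b^*))$, and the right side is the coefficient of $v_b$ in $(n+\Omega)\phi(m)$. So the injective map $\phi\mapsto\hat\phi$ turns composition with $n+\Omega$ on the left into composition with $-\Omega$ on the right. By Lemma~\ref{eig}, $g(-\Omega)=0$ on $M_c\otimes W$.
\end{proof}

The next statement was first proved by Brundan and Kleshchev; see \cite[Theorem~B]{BK}.

\begin{Prop}\label{key}
For every $\ell\ge0$, we have $\End_\g(M_c\otimes V^{\otimes\ell})=H_\ell$.
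\end{Prop}

\begin{proof}
Put $E_\ell=\Hom_\g(M_c,M_c^{\ell,\ell})$. Let $\eta_\ell\in E_\ell$ be the map which inserts $\iota(1)$ in positions $i,\bar i$ for each $i$. Endomorphisms $\psi$ of $M_c\otimes V^{\otimes\ell}$ act on $M_c^{\ell,\ell}$ through its unbarred factors, and $\psi\mapsto\psi\eta_\ell$ is injective. So it suffices to prove that $E_\ell=H_\ell\eta_\ell$. We use induction on $\ell$. The case $\ell=0$ is $\End_\g(M_c)=\C$.

Let $\ell\ge1$. For $1\le j\le\ell$, let $\pi_j:M_c^{\ell,\ell}\to M_c^{\ell-1,\ell-1}$ contract the positions $\ell$ and $\bar j$. Let $\iota_j$ go in the opposite direction, inserting $\iota(1)$ in those positions. Regard $M_c^{\ell,\ell}$ as $N\otimes V$, where $V$ is the factor in position $\ell$ and $N$ is the product of all the others. Then $n+\Omega$ is the operator
\begin{equation}\label{T}
T=n+L_\ell-\sum_{j=1}^{\ell}\iota_j\pi_j .
\end{equation}
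For $\phi\in E_\ell$, induction gives $\pi_j\phi\in E_{\ell-1}=H_{\ell-1}\eta_{\ell-1}$. The map $\iota_j$ commutes with $H_{\ell-1}$, and $\iota_j\eta_{\ell-1}=w\eta_\ell$ for some $w\in\Sym_\ell$. Hence $\iota_j\pi_j\phi\in H_\ell\eta_\ell$.

Since $L_\ell\in H_\ell$, it follows from \eqref{T} that $T$ and $n+L_\ell$ both preserve $H_\ell\eta_\ell$ and induce the same operator on $E_\ell/H_\ell\eta_\ell$. This operator is annihilated by $g$, by Lemma~\ref{bend}. It is also annihilated by a polynomial coprime to $g$, by Lemma~\ref{coprime}. Therefore the quotient is zero.
\end{proof}

Now let $\ell=r+t$, and label the copies of $V$ in $M_c\otimes V^{\otimes\ell}$ by $1,\dots,r,\bar1,\dots,\bar t$. Transposition is an isomorphism of $\g$-modules $\End_\C(V)\to\End_\C(W)$. Apply it in the barred positions of
\[
\End_\C(M_c\otimes V^{\otimes\ell})=\End_\C(M_c)\otimes\End_\C(V)^{\otimes\ell}
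\]
and take $\g$-invariants. This gives a linear isomorphism
\begin{equation}\label{tau}
\tau:\End_\g(M_c\otimes V^{\otimes\ell})\xrightarrow{\ \sim\ }\End_\g(M_c^{r,t}).
\end{equation}

\begin{lemma}\label{flip}
The image of $\varphi$ contains $\tau(H_\ell)$.
\end{lemma}

\begin{proof}
Let $B$ be the image of $\varphi$. It contains all $\Omega_{0,i}$ and $\Omega_{0,\bar j}$, since these are conjugate to $\Omega_{0,1}$ and $\Omega_{0,\bar1}$ under $\Sym_r\times\Sym_t$. For a monomial \eqref{mon} we have
\begin{equation}\label{order}
\tau\bigl(y_1^{\alpha_1}\cdots y_r^{\alpha_r}\,y_{\bar1}^{\beta_1}\cdots y_{\bar t}^{\beta_t}\,w\bigr)
=y_1^{\alpha_1}\cdots y_r^{\alpha_r}\;\tau(w)\;\tau(y_{\bar1}^{\beta_1})\cdots\tau(y_{\bar t}^{\beta_t}).
\end{equation}
Indeed, $\tau$ reverses products only in the barred positions, only $y_{\bar j}^{\beta_j}$ and $w$ act in position $\bar j$, and $w$ acts trivially in position $0$. We check that the factors on the right of \eqref{order} lie in $B$.

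Comparing matrix entries shows that $\tau(w)$ is the operator of a walled Brauer diagram. This diagram is obtained from the permutation diagram of $w$ by exchanging the top and bottom barred vertices. Thus $\tau(w)\in B$.

For $F\in\End_\C(M_c\otimes V)$, the partial transpose of $F$ is the unique $F'\in\End_\C(M_c\otimes W)$ such that $e_1F=e_1F'$ on $M_c\otimes V\otimes W$. By Lemma~\ref{sharp}, the partial transpose of a polynomial in $x_1$ is therefore a polynomial in $\bar x_1$. So $\tau(y_{\bar j}^{\beta_j})$ is a polynomial in $\Omega_{0,\bar j}$, and it lies in $B$.
\end{proof}

\begin{Theorem}\label{thm}
Suppose that Assumption~\ref{ass} holds, and let $\B_{k,r,t}$ have the parameters \eqref{fg} and \eqref{omega}. For all $r,t\ge1$, the homomorphism $\varphi$ in \eqref{main} is surjective. It is an isomorphism if $r+t\le\min\{q_1,\dots,q_k\}$.
\end{Theorem}

\begin{proof}
Put $\ell=r+t$. By Proposition~\ref{key} and \eqref{tau}, $\End_\g(M_c^{r,t})=\tau(H_\ell)$. Hence $\varphi$ is surjective, by Lemma~\ref{flip}. If $\ell\le\min_iq_i$, then Theorem~\ref{span} and Lemma~\ref{indep} give
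\[
\dim\B_{k,r,t}\le k^\ell\ell!\le\dim H_\ell=\dim\End_\g(M_c^{r,t}),
\]
so $\varphi$ is bijective.
\end{proof}

\end{document}
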